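# A Short Derivation of the Structural Formulas for Classical Orthogonal Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Koepf and Schmersau gave three structural formulas for the derivatives and differences of the classical orthogonal polynomials, with all coefficients expressed through those of the differential or difference equation. Their proof takes the three-term recurrence as known and finds the coefficients by computer algebra.

In this article we prove their theorem by hand, directly from the equation, treating the continuous and discrete cases together. The formulas come from the two eigenvectors of a $2\times2$ matrix, and the one complicated factor in them comes from evaluating the equation at a single point. No orthogonality, Rodrigues formula or recurrence equation is used. The recurrence equation and the derivative rule follow as corollaries.

## 1 Structural Formulas for Derivatives and Differences

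Let $\sigma(x)=ax^2+bx+c$ and $\tau(x)=dx+e$ have complex coefficients. We put

$$h=0,\quad D=\overline D=\frac{d}{dx}\qquad\text{in the continuous case,}$$

$$h=1,\quad D=\Delta,\quad \overline D=\nabla\qquad\text{in the discrete case,}$$

where $\Delta f(x)=f(x+1)-f(x)$ and $\nabla f(x)=f(x)-f(x-1)$. We consider polynomials $p_n(x)=k_nx^n+\ldots$, with $k_n\ne0$, that satisfy

$$\sigma\,\overline DDp_n+\tau\,Dp_n=\mu_n\,p_n\,. \tag{1}$$

Write $d_j=d+ja$. The coefficient of $x^n$ in (1) gives $\mu_n=n\,d_{n-1}$, and hence

$$\mu_m-\mu_j=(m-j)\,d_{m+j-1}\,. \tag{2}$$

With $q_n=Dp_n$, the structural formulas in question are

$$x\,q_n=\alpha_n^*\,q_{n+1}+\beta_n^*\,q_n+\gamma_n^*\,q_{n-1}\,, \tag{3}$$

$$\sigma\,\overline Dq_n=a_n'\,q_{n+1}+b_n'\,q_n+c_n'\,q_{n-1}\,, \tag{4}$$

$$p_n=\widehat a_n\,q_{n+1}+\widehat b_n\,q_n+\widehat c_n\,q_{n-1}\,. \tag{5}$$

Koepf and Schmersau ([8], Theorem 1) deduced the existence of these relations from the recurrence equation and derivative rule for $p_n$ (see [7]). They then found the coefficients with Maple, by comparing the three highest powers of $x$.

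Proofs by hand usually go through a moment functional, the orthogonality of the derivatives and a Rodrigues formula. See Castillo and Petronilho [3] for the continuous case, and [2], [1] for lattices. In that theory the recurrence coefficients are expressed through a value of $\sigma$ ([10], see also [3]). We take this way of writing the result, and the notation $d_j$, from there. Koornwinder [9] has a very short commutator argument for the derivative rule, but it assumes orthogonality and takes the recurrence coefficients as given.

The closest predecessors of our method are the quadratic algebras of Granovskii, Lutzenko and Zhedanov ([5], see also [4]) and the closure relation of Odake and Sasaki [12]. There, neighboring eigenfunctions are obtained from a double commutator with $x$. We use the same principle of diagonalizing a small matrix, together with the classical device of interchanging the two factors of a second order operator [6]. The simplification comes from working on the span of $p_n$, $xq_n$ and $q_n$. The matrix can then be read off in a few lines, and its eigenvectors give (3) and (5) at once. Their normalization needs neither norms nor a Casimir operator.

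We need only the following rules, each immediate from the definitions: $D\overline D=\overline DD$, $(\overline Df)(x+h)=Df(x)$, and

$$D(fg)=f\,Dg+(Df)\,g(x+h)\,,\qquad g(x+h)=g+h\,Dg\,,\qquad \overline D(x\,Df-f)=x\,\overline DDf\,. \tag{6}$$

Define $Rf=\sigma\,\overline Df+\tau f$. Then (1) reads $Rq_n=\mu_np_n$, and so $DRq_n=\mu_nq_n$. Since $D\sigma=2ax+b+ha$, the product rule gives

$$DRf=RDf+(2ax+u)\,Df+d\,f\,,\qquad u=b+h(a+d)\,. \tag{7}$$

Thus applying $D$ to an equation of type (1) replaces $(d,e,\mu_n)$ by $(d+2a,\ e+b+h(a+d),\ \mu_n-d)$. By induction we obtain the classical fact (see e.g. [11]) that $y=D^jp_n$ satisfies

$$\sigma\,\overline DDy+\tau_j\,Dy=(\mu_n-\mu_j)\,y\,,\qquad \tau_j(x)=d_{2j}\,x+e+jb+h\,j\,d_j\,. \tag{8}$$

## 2 Explicit Coefficients: Continuous and Discrete Case

The coefficients will be written in terms of

$$G_n=d_{2n-2}\,d_{2n}\,,\qquad K_n=\frac1{n+1}\cdot\frac{k_n}{k_{n+1}}\,,\qquad \Gamma_n=\frac{n\,W_n}{d_{2n-3}\,d_{2n-2}^2\,d_{2n-1}}\cdot\frac{k_n}{k_{n-1}}\,,$$

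where, with $t=(n-1)\,d_{n-1}$,

$$W_n=(4ac-b^2)\,t+ae^2-bde+cd^2+h\,t\,(at+2ae-bd)\,.$$

**Theorem 1** Let $n\ge1$, let $p_{n-1},p_n,p_{n+1}$ satisfy their respective equations (1), and assume that

$$d_j\ne0\qquad(n-1\le j\le 2n)\,. \tag{9}$$

Then (3), (4) and (5) hold with

$$\alpha_n^*=nK_n\,,\qquad \beta_n^*=\frac{d(b-e)-2b\mu_n+h\,\big(ad-(2a+d)\mu_n\big)}{G_n}\,,\qquad \gamma_n^*=-d_{n-1}\Gamma_n\,,$$

$$a_n'=an(n-1)K_n\,,\qquad b_n'=-\frac{(n-1)\,d_n\,\big(2ae-bd+h\,(2a\mu_n-ad)\big)}{G_n}\,,\qquad c_n'=d_{n-1}d_n\Gamma_n\,,$$

$$\widehat a_n=K_n\,,\qquad \widehat b_n=\frac{2ae-bd+h\,(ad-d^2-2a\mu_n)}{G_n}\,,\qquad \widehat c_n=a\,\Gamma_n\,.$$

For $n=1$ the terms containing $q_0=0$ are omitted.

*Proof:* Write $p,q,\mu$ for $p_n,q_n,\mu_n$, and put $N=DR-\mu$, so that $Nq=0$.

**The matrix.** By (7),

$$Np=d\,p+2a\,xq+u\,q\,. \tag{10}$$

By the last rule in (6),

$$R(xq-p)=x\,Rq-\tau p=(\mu x-\tau)\,p\,. \tag{11}$$

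Applying $D$ and subtracting $\mu(xq-p)$ gives $N(xq-p)=\mu p-\tau q+(\mu-d)(p+hq)$. Adding (10), we get

$$N(xq)=2\mu\,p+(2a-d)\,xq+v\,q\,,\qquad v=u-e+h(\mu-d)\,. \tag{12}$$

To remove the terms $uq$ and $vq$, define $\widehat b_n$ and $\beta_n^*$ by

$$d\,\widehat b_n+2a\,\beta_n^*=-u\,,\qquad 2\mu\,\widehat b_n+(2a-d)\,\beta_n^*=-v\,. \tag{13}$$

The determinant is $d(2a-d)-4a\mu=-G_n\ne0$. Cramer's rule gives

$$G_n\widehat b_n=(2a-d)u-2av\,,\qquad G_n\beta_n^*=dv-2\mu u\,,$$

which are the stated values. For $P=p-\widehat b_nq$ and $X=xq-\beta_n^*q$, equations (10) and (12) become

$$NP=d\,P+2a\,X\,,\qquad NX=2\mu\,P+(2a-d)\,X\,.$$

**The eigenvectors.** Put

$$Y=d_{n-1}P+aX\,,\qquad Z=nP-X\,.$$

Since $\mu=nd_{n-1}$, we have $NY=d_{2n}Y$ and $NZ=-d_{2n-2}Z$. By (2), this says

$$DRY=\mu_{n+1}Y\,,\qquad DRZ=\mu_{n-1}Z\,.$$

Now $DR\,x^{j-1}=\mu_jx^{j-1}+\ldots$ for $j\ge1$. For $m=n\pm1$ and $1\le j\le n+1$, (2) and (9) show that $\mu_j=\mu_m$ only if $j=m$. Hence a nonzero solution of $DRw=\mu_mw$ of degree at most $n$ has degree exactly $m-1$, and is therefore a multiple of $q_m$. The coefficient of $x^n$ in $Y$ is $d_{2n-1}k_n$, so

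$$Y=d_{2n-1}K_n\,q_{n+1}\,,\qquad Z=\kappa\,q_{n-1} \tag{14}$$

for some constant $\kappa$. If $n=1$, then $Z=0$ and $\kappa$ is not needed.

**The constant $\kappa$.** Let $n\ge2$, let $y=D^{n-2}p$, and let $\xi$ be the zero of $\tau_{n-1}$. The polynomial $Dy$ is linear, so (8) with $j=n-1$ gives $Dy(\xi)=0$. Then (8) with $j=n-2$, evaluated at $\xi$, gives

$$n!\,k_n\,\sigma(\xi)=2\,d_{2n-3}\,y(\xi)\,.$$

We have $Z=np-(x+s)\,Dp$ for a constant $s$. Applying the product rule $n-2$ times yields

$$D^{n-2}Z=2y-\big(x+s+(n-2)h\big)\,Dy\,.$$

The left side is $\kappa\,(n-1)!\,k_{n-1}$ by (14), and the right side equals $2y(\xi)$ at $\xi$. Therefore

$$\kappa=\frac{n\,\sigma(\xi)}{d_{2n-3}}\cdot\frac{k_n}{k_{n-1}}\,.$$

To evaluate $\sigma(\xi)$, put $r=n-1$ and $E=e+ht$. Then $\xi=-(E+rb)/d_{2r}$ and $d_{2r}^2=d^2+4at$, so

$$d_{2r}^2\,\sigma(\xi)=(E+rb)(aE-b\,d_r)+c\,(d^2+4at)=aE^2-bdE+cd^2+(4ac-b^2)\,t=W_n\,,$$

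using $h^2=h$ in the last step. Thus $\kappa=d_{2n-1}\Gamma_n$.

**The three formulas.** We have $Y+aZ=d_{2n-1}P$ and $nY-d_{n-1}Z=d_{2n-1}X$. Hence (14) gives

$$P=K_n\,q_{n+1}+a\Gamma_n\,q_{n-1}\,,\qquad X=nK_n\,q_{n+1}-d_{n-1}\Gamma_n\,q_{n-1}\,,$$

which are (5) and (3). Insert them in equation (1), written as $\sigma\overline Dq=\mu p-d\,xq-eq$. This gives (4) with

$$a_n'=(\mu-nd)K_n\,,\qquad c_n'=(a\mu+d\,d_{n-1})\Gamma_n\,,\qquad b_n'=\mu\widehat b_n-d\beta_n^*-e\,.$$

The first two are the stated values. Subtracting the two equations (13) shows that

$$b_n'=-(\mu-d)(\widehat b_n+h)\,. \tag{15}$$

This is the stated value too, since $\mu-d=(n-1)d_n$ and $G_n=d^2-2ad+4a\mu$. □

Note that $h=0$ and $h=1$ give all eighteen formulas of [8], Theorem 1, where $\lambda_n=-\mu_n$ and our (3)–(5) are numbered (14), (17), (19) and (16), (18), (20). To recognize the long factor printed there in the discrete case, expand $at=and-ad+a^2n^2-2a^2n+a^2$ in $W_n$. For $n=0$ the only nontrivial relation is $p_0=K_0q_1$, which is obvious.

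Condition (9) does not restrict the theorem of [8]. As $n$ varies, every $d_j$ with $j\ge0$ occurs in a denominator there. So (9) holds for all $n$ precisely when the formulas are defined for all $n$. Our version also applies one degree at a time, and thus to finite families.

For a single $n$, nonzero denominators alone would not suffice. Take $h=0$, $\sigma=x^2$, $\tau=-6x$ and $n=5$. Then $p_4=x^4$, $p_5=x^5$ and $p_6=x^6+x$ are solutions and no denominator vanishes, but (5) would assert the false identity $p_5=p_6'/6$.

## 3 Recurrence Equation and Derivative Rule

The two identities which are the starting point in [8] can now be recovered from Theorem 1.

**Corollary 1** Under the assumptions of Theorem 1, and for $n\ge2$, we have

$$x\,p_n=\frac{k_n}{k_{n+1}}\,p_{n+1}+(\widehat b_n+\beta_n^*+h)\,p_n-d_{n-2}\Gamma_n\,p_{n-1}\,, \tag{16}$$

$$\sigma\,\overline Dp_n=an\,\frac{k_n}{k_{n+1}}\,p_{n+1}-\mu_n(\widehat b_n+h)\,p_n+d_{n-2}d_{n-1}\Gamma_n\,p_{n-1} \tag{17}$$

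(compare [7], and [8], Eqs. (7), (9), (10)).

*Proof:* Since $D(xp_n)=p_n+xq_n+hq_n$, formulas (3) and (5) show that the two sides of (16) differ by a constant.

Let $V$ be the span of $p_{n+1},p_n,p_{n-1}$. Applying $R$ to the difference of (3) and (5), and using (11), we find that $((\mu_n-d)x-e)\,p_n\in V$. As $\mu_n-d=(n-1)d_n\neq0$, it follows that $xp_n\in V$. The constant therefore lies in $V$, and it is zero because $n\ge2$.

Applying $R$ to (5) gives

$$\sigma\overline Dp_n+\tau p_n=\mu_{n+1}K_n\,p_{n+1}+\mu_n\widehat b_n\,p_n+a\mu_{n-1}\Gamma_n\,p_{n-1}\,.$$

Subtract $\tau p_n$ by means of (16), and use (15) for the middle coefficient. The result is (17). □

## 4 Conclusion

Each part of the theorem has a single elementary source, which is the same in the continuous and the discrete case:

1. **Middle coefficients**: the two linear equations (13).
2. **Existence of the three-term relations**: the eigenvectors $Y$ and $Z$ of a $2\times2$ matrix.
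3. **Coefficients of $q_{n+1}$**: the leading coefficient of $Y$.
4. **Coefficients of $q_{n-1}$**: equation (8), evaluated at the zero of $\tau_{n-1}$.
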